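\documentclass[11pt,a4paper]{amsart}
\usepackage[top=3.2cm,bottom=3.8cm,left=3cm,right=2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Ke}{\mathcal{K}_e^n}
\newcommand{\Vq}{\widetilde V_q}
\newcommand{\Cq}{\widetilde C_q}

\begin{document}
\begin{center}
{\large\bf Short proofs of uniqueness and non-uniqueness\\
for the even dual Minkowski problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 15pt

\begin{center}
\begin{minipage}{14cm}
{\bf Abstract:} Xiong and Yang showed that the dual curvature measure $\Cq$
determines an origin-symmetric convex body if $n=2$ and $0<q<2$, and that it
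does not if $q>n\ge2$. We give short, self-contained proofs of both theorems.
Uniqueness is obtained by deforming the Euclidean ball in the definition of
$\Vq$, so that no equality case of an earlier inequality is needed.
Non-uniqueness is obtained by applying the intermediate value theorem to a
family of truncated bipyramids.
\end{minipage}
\end{center}

\vskip 20pt
\section{\bf Introduction}
\vskip 5pt

We work in $\R^n$, $n\ge2$, with unit ball $B^n$ and unit sphere $\Sn$. By a
\emph{convex body} we mean a compact convex set that has interior points, and
$\Ke$ denotes the class of convex bodies $K$ with $K=-K$. The \emph{support
function} and the \emph{radial function} of $K\in\Ke$ are
$h_K(u)=\max_{x\in K}x\cdot u$ and $\rho_K(u)=\max\{r>0: ru\in K\}$,
$u\in\Sn$. Following Lutwak \cite{Lut}, the \emph{$q$-th dual
quermassintegral} of $K$ is
\[
\Vq(K)=\frac1n\int_{\Sn}\rho_K^q(u)\,du .
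\]
For almost every $u\in\Sn$, the body $K$ has exactly one outer unit normal
$\alpha_K(u)$ at the point $\rho_K(u)u$. The \emph{$q$-th dual curvature
measure} of Huang, Lutwak, Yang and Zhang \cite{HLYZ} is
\[
\Cq(K,\eta)=\frac1n\int_{\alpha_K^{-1}(\eta)}\rho_K^q(u)\,du,
\qquad \eta\subset\Sn\ \text{Borel}.
\]
When $q=n$, these are the volume $V_n(K)$ and the cone-volume measure of $K$.

The \emph{even dual Minkowski problem} asks which even measures on $\Sn$ have
the form $\Cq(K,\cdot)$ with $K\in\Ke$, and whether the measure determines
$K$. For $q<0$ both questions were answered by Zhao \cite{Zhao}. For existence
in the range $0<q\le n$, see \cite{HLYZ,BLYZZ,BLYZ13}. Uniqueness for $0<q<n$
was proved for constant density by Chen, Huang and Zhao \cite{CHZ}, for nearly
constant density by B\"or\"oczky, Chen, Liu and Saroglou \cite{BCLS}, and
among unconditional $C^2_+$ bodies by Hu and Ivaki \cite{HI}. Non-uniqueness
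was found by Huang and Jiang \cite{HJ} in the plane for even integers $q\ge6$,
and by Chen, Chen and Li \cite{CCL} for $q>2n$.

The aim of this article is to give simpler proofs of the following two
theorems of Xiong and Yang \cite{XY}.

\begin{theorem}\label{unique}
Let $0<q<2$. Two bodies $K,L\in\mathcal K_e^2$ with
$\Cq(K,\cdot)=\Cq(L,\cdot)$ coincide.
\end{theorem}

\begin{theorem}\label{nonunique}
Let $q>n\ge2$. There are distinct bodies $K,L\in\Ke$ with
$\Cq(K,\cdot)=\Cq(L,\cdot)$.
\end{theorem}

Our examples for Theorem \ref{nonunique} are polytopes with $4n-2$ facets, so
in the plane they are hexagons. Examples of class $C^\infty_+$, which are also
obtained in \cite{XY}, are treated in Remark \ref{smooth}.

Both theorems are tied to the logarithmic Brunn--Minkowski inequality. The
\emph{Wulff shape} of a continuous function $g:\Sn\to(0,\infty)$ is
$[g]=\{x: x\cdot v\le g(v)\text{ for all }v\in\Sn\}$. B\"or\"oczky, Lutwak,
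Yang and Zhang \cite{BLYZ12} conjectured that
\begin{equation}\label{LBM}
V_n([h_K^{1-\lambda}h_L^\lambda])\ge V_n(K)^{1-\lambda}V_n(L)^\lambda
\qquad\text{for all }K,L\in\Ke,\ 0<\lambda<1,
\end{equation}
and proved this for $n=2$. Other planar proofs are due to Ma \cite{Ma} and
Putterman \cite{Put}. A proof in all dimensions is presented in the recent
preprint \cite{OpenAI}, and equality cases are treated in \cite{LSX}; our
proofs use neither paper. We also recover the two remaining theorems of
\cite{XY}, which concern the analogue of \eqref{LBM} for $\Vq$. See Tao
\cite{Tao} for their $L_p$ counterparts in the plane.

\begin{theorem}\label{logBM}
Let $0<q<2$, $0<\lambda<1$ and $K,L\in\mathcal K_e^2$. Then
\[
\Vq([h_K^{1-\lambda}h_L^\lambda])\ge\Vq(K)^{1-\lambda}\Vq(L)^\lambda,
\]
and equality holds exactly when $K$ and $L$ are dilates.
\end{theorem}

\begin{theorem}\label{failure}
Let $q>n\ge2$. There are $K,L\in\Ke$ with
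$\Vq([h_K^{1/2}h_L^{1/2}])<\Vq(K)^{1/2}\Vq(L)^{1/2}$.
\end{theorem}

The proof of Theorem \ref{unique} in \cite{XY} cuts the bodies by balls,
applies \eqref{LBM}, and integrates over the radius with the
Pr\'ekopa--Leindler inequality. We keep this device, which has a precursor in
Saroglou \cite{Sar} and was developed further by Liu, Lu and Sun \cite{LLS}.
The main work in \cite{XY} is then the case of equality. It uses the equality
cases of the planar inequality \eqref{LBM}, the equality case of the
Pr\'ekopa--Leindler inequality, and a description of direct sums from
\cite{BK}; the variational formula of \cite{HLYZ} completes the argument. We
need none of these four results. Instead, we cut $K$ by balls and $L$ by
dilates of an \emph{arbitrary} body $Q\in\Ke$, and one explicit choice of $Q$
gives a positive remainder term. Since only the inequality in \eqref{LBM} is
required, its planar case takes a few lines, and we include the proof.

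In \cite{XY}, Theorem \ref{nonunique} is proved by contradiction, from Theorem
\ref{failure} and the solution of a maximization problem. Our proof is direct.
We exhibit a one-parameter family of polytopes whose normalized dual curvature
measures are described by a single number, and observe that this number is not
monotone in the parameter.

Section 2 fixes notation and recalls standard facts. Section 3 contains the
proofs of Theorems \ref{logBM} and \ref{unique}, and Section 4 those of
Theorems \ref{failure} and \ref{nonunique}. The two sections are independent
of each other.

\vskip 20pt
\section{\bf Preliminaries}
\vskip 5pt

We refer to Schneider \cite{Sch} for the basic theory of convex bodies.
Throughout, $q>0$.

Let $K\in\Ke$. The measure $\Cq(K,\cdot)$ has total mass $\Vq(K)$, is
homogeneous of degree $q$ in $K$, and is invariant under every orthogonal map
that preserves $K$. In polar coordinates,
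\begin{equation}\label{polar}
\Vq(K)=\frac qn\int_K|x|^{q-n}\,dx .
\end{equation}
If $K$ is a polytope, then $\Cq(K,\cdot)$ is concentrated on the facet
normals. For a facet $F$ with outer unit normal $v$, the substitution
$u=x/|x|$, $du=h_K(v)|x|^{-n}\,d\mathcal H^{n-1}(x)$, gives
\begin{equation}\label{facet}
\Cq(K,\{v\})=\frac{h_K(v)}n\int_F|x|^{q-n}\,d\mathcal H^{n-1}(x).
\end{equation}

For $n=2$ we write $V$ for area. If $S_K$ is the surface area measure of $K$,
then $d\widetilde C_2(K,\cdot)=\frac12h_K\,dS_K$. The mixed area
$V(K,L)=\frac12\int h_L\,dS_K$ satisfies
$V(rK+L)=r^2V(K)+2rV(K,L)+V(L)$ for $r>0$.

We use the one-dimensional Pr\'ekopa--Leindler inequality; see \cite{Gar}.

\begin{lemma}[Pr\'ekopa--Leindler]\label{PL}
Let $0<t<1$, and let $F,G,H:\R\to[0,\infty)$ be integrable with
$H((1-t)a+tb)\ge F(a)^{1-t}G(b)^t$ for all $a,b\in\R$. Then
$\int H\ge(\int F)^{1-t}(\int G)^t$.
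\end{lemma}

For $K\in\Ke$, let $\sigma_K$ be the probability measure on $\Sn$ given by
\[
d\sigma_K=\frac{\rho_K^q(u)}{n\Vq(K)}\,du .
\]
Its image under $\alpha_K$ is $\Cq(K,\cdot)/\Vq(K)$. For $K,L\in\Ke$, define
the \emph{log-Minkowski deficit}
\begin{equation}\label{deficit}
D_q(K,L)=\frac q{\Vq(K)}\int_{\Sn}\log\frac{h_L}{h_K}\,d\Cq(K,\cdot)
-\log\frac{\Vq(L)}{\Vq(K)} .
\end{equation}
It is unchanged when $K$ or $L$ is dilated, and $D_q(K,K)=0$. The next lemma
is the usual passage from a log-Minkowski inequality to a
log-Brunn--Minkowski inequality \cite{BLYZ12}.

\begin{lemma}\label{passage}
Let $K,L\in\Ke$, $0<\lambda<1$ and $M=[h_K^{1-\lambda}h_L^\lambda]$. Then
\[
\log\frac{\Vq(M)}{\Vq(K)^{1-\lambda}\Vq(L)^\lambda}
=(1-\lambda)D_q(M,K)+\lambda D_q(M,L).
\]
\end{lemma}

\begin{proof}
Put $g=h_K^{1-\lambda}h_L^\lambda$. By compactness, for each $x\in\partial M$
there is $v\in\Sn$ with $x\cdot v=g(v)$. This $v$ is an outer normal of $M$ at
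$x$, and $h_M(v)=g(v)$. Hence $h_M\circ\alpha_M=g\circ\alpha_M$ almost
everywhere, and so $\int\log(g/h_M)\,d\Cq(M,\cdot)=0$. The identity now
follows from \eqref{deficit}.
\end{proof}

\vskip 20pt
\section{\bf The uniqueness}
\vskip 5pt

We begin with the planar case of \eqref{LBM}, which is due to \cite{BLYZ12}.
As there, the starting point is the inequality \eqref{bonnesen} of Bonnesen
and Blaschke. Comparison with the roots of the Steiner polynomial is an idea
familiar from Green and Osher \cite{GO}.

\begin{lemma}\label{planar}
Inequality \eqref{LBM} holds for $n=2$.
\end{lemma}

\begin{proof}
By Lemma \ref{passage}, it is enough to show that $D_2(K,L)\ge0$ for all
$K,L\in\mathcal K_e^2$. Fix $v\in\mathbb S^1$ and put $r=h_L(v)/h_K(v)$. By
symmetry, $rK$ and $L$ have the same projection onto $\R v$. Each chord of
$\frac12(rK+L)$ orthogonal to $v$ contains the Minkowski average of the chords
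of $rK$ and $L$ on the same line. Fubini's theorem gives
$V(\frac12(rK+L))\ge\frac12(V(rK)+V(L))$, that is,
\begin{equation}\label{bonnesen}
V(K)r^2-2V(K,L)r+V(L)\le0 .
\end{equation}
So this quadratic polynomial in $r$ has real roots $0<a\le b$, and
$a\le h_L/h_K\le b$ on $\mathbb S^1$. With the probability measure
$\mu=\widetilde C_2(K,\cdot)/V(K)$, we have
\[
ab=\frac{V(L)}{V(K)},\qquad
\frac{a+b}2=\frac{V(K,L)}{V(K)}=\int_{\mathbb S^1}\frac{h_L}{h_K}\,d\mu .
\]
Let $\ell$ be an affine function that agrees with $\log$ at $a$ and $b$. Since
$\log\ge\ell$ on $[a,b]$,
\[
\int_{\mathbb S^1}\log\frac{h_L}{h_K}\,d\mu\ge\ell\Big(\frac{a+b}2\Big)
=\frac{\log a+\log b}2=\frac12\log\frac{V(L)}{V(K)} .\qedhere
\]
\end{proof}

The next two lemmas are stated in $\R^n$, since the dimension plays no role in
their proofs. For $Q=B^n$, Step 1 below is the argument of
\cite[Lemma 3.3, Step 1]{XY}.

\begin{lemma}\label{threebodies}
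Let $0<q<n$, and suppose that \eqref{LBM} holds in $\R^n$. Then for all
$K,L,Q\in\Ke$,
\begin{equation}\label{key}
D_q(K,L)\ge\log\int_{\Sn}\rho_Q^{n-q}\,d\sigma_L
-(n-q)\int_{\Sn}\log h_Q\,d\sigma_K .
\end{equation}
\end{lemma}

\begin{proof}
For $A,E\in\Ke$, consider the dual mixed volume
$\Vq(A,E)=\frac1n\int_{\Sn}\rho_A^q\rho_E^{n-q}\,du$. For $0<t<1$, put
$K_t=[h_K^{1-t}h_L^t]$ and $Q_t=[h_Q^t]$. We estimate $\Vq(K_t,Q_t)$ from both
sides.

\textbf{Step 1.} The lower bound.

Let $G_{A,E}(s)=e^{(q-n)s}V_n(A\cap e^sE)$. We have
$V_n(A\cap e^sE)=\frac1n\int\min(\rho_A,e^s\rho_E)^n\,du$. Integrating first
in $s$, separately on the two sides of $s=\log(\rho_A(u)/\rho_E(u))$, gives
\[
\int_\R G_{A,E}(s)\,ds=\Big(\frac1q+\frac1{n-q}\Big)\Vq(A,E).
\]
For $a,b\in\R$, the monotonicity of support functions and Wulff shapes shows
that
\[
\big[h_{K\cap e^aB^n}^{1-t}\,h_{L\cap e^bQ}^{t}\big]
\subset K_t\cap e^{(1-t)a+tb}Q_t .
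\]
Hence \eqref{LBM} yields
$G_{K_t,Q_t}((1-t)a+tb)\ge G_{K,B^n}(a)^{1-t}G_{L,Q}(b)^t$, and by Lemma
\ref{PL},
\begin{equation}\label{lower}
\Vq(K_t,Q_t)\ge\Vq(K)^{1-t}\Vq(L,Q)^t .
\end{equation}

\textbf{Step 2.} The upper bound.

If $v=\alpha_K(u)$, then $\rho_K(u)\,u\cdot v=h_K(v)>0$, whereas
$\rho_{K_t}(u)\,u\cdot v\le h_K(v)^{1-t}h_L(v)^t$. Thus
$\rho_{K_t}(u)\le\rho_K(u)(h_L(v)/h_K(v))^t$. Also
$\rho_{Q_t}(u)\le h_Q(u)^t$. Therefore
\begin{equation}\label{upper}
\Vq(K_t,Q_t)\le\Vq(K)\int_{\Sn}e^{t\psi}\,d\sigma_K,\qquad
\psi=q\Big(\log\frac{h_L}{h_K}\Big)\circ\alpha_K+(n-q)\log h_Q .
\end{equation}
Combine \eqref{lower} with \eqref{upper} and let $t\to0^+$. As $\psi$ is
bounded,
\[
\log\frac{\Vq(L,Q)}{\Vq(K)}
\le\lim_{t\to0^+}\frac1t\log\int_{\Sn}e^{t\psi}\,d\sigma_K
=\int_{\Sn}\psi\,d\sigma_K .
\]
This is \eqref{key}, because $\Vq(L,Q)=\Vq(L)\int\rho_Q^{n-q}\,d\sigma_L$.
\end{proof}

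The left side of \eqref{key} does not involve $Q$, so we are free to choose
it. The choice below is suggested by optimal transport: $\log\rho_Q$ and
$\log h_Q$ are dual potentials for the cost $-\log(u\cdot v)$ (see Oliker
\cite{Oli} and Kolesnikov \cite{Kol}), and we test with Lipschitz functions in
the manner of Bobkov and G\"otze \cite{BG}. No result of these papers is used.

\begin{lemma}\label{remainder}
Let $0<q<n$, and suppose that \eqref{LBM} holds in $\R^n$. If $K,L\in\Ke$ and
$f:\Sn\to\R$ is even with $|f(u)-f(v)|\le|u-v|$ for all $u,v$, then
\begin{equation}\label{stab}
D_q(K,L)\ge\frac{n-q}2
\Big(\int_{\Sn}f\,d\sigma_L-\int_{\Sn}f\,d\sigma_K\Big)^2 .
\end{equation}
In particular, $D_q(K,L)\ge0$, with equality only if $K$ and $L$ are dilates.
\end{lemma}

\begin{proof}
Put $\delta=\int f\,d\sigma_L-\int f\,d\sigma_K$ and
\[
Q=\operatorname{conv}\{e^{\delta f(v)}v: v\in\Sn\}\in\Ke .
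\]
Clearly $\log\rho_Q\ge\delta f$. For $u,v\in\Sn$ we have
$u\cdot v=1-\frac12|u-v|^2\le e^{-|u-v|^2/2}$, so
\[
e^{\delta f(v)}\,u\cdot v
\le\exp\big(\delta f(u)+|\delta||u-v|-\tfrac12|u-v|^2\big)
\le\exp\big(\delta f(u)+\tfrac12\delta^2\big).
\]
Thus $\log h_Q\le\delta f+\frac12\delta^2$. By \eqref{key} and Jensen's
inequality,
\[
\frac{D_q(K,L)}{n-q}
\ge\int_{\Sn}\log\rho_Q\,d\sigma_L-\int_{\Sn}\log h_Q\,d\sigma_K
\ge\delta^2-\frac{\delta^2}2=\frac{\delta^2}2 .
\]
This proves \eqref{stab}. If $D_q(K,L)=0$, then $\sigma_K$ and $\sigma_L$ give
the same integral to every even Lipschitz function. Such functions are dense
in the even continuous functions, and both measures are even, so
$\sigma_K=\sigma_L$. Hence $\rho_K$ and $\rho_L$ are proportional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logBM}]
By Lemma \ref{planar}, Lemma \ref{remainder} applies with $n=2$. So both
deficits in Lemma \ref{passage} are non-negative, which gives the inequality.
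If equality holds, both vanish, and $K$ and $L$ are dilates of the same body
$M$. The converse follows from the homogeneity of $\Vq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Comparing total masses gives $\Vq(K)=\Vq(L)$. Since the measures agree,
\eqref{deficit} shows that $D_q(K,L)+D_q(L,K)=0$. By Lemmas \ref{planar} and
\ref{remainder}, both terms vanish and $L=cK$ for some $c>0$. Finally,
$\Vq(K)=\Vq(L)$ forces $c=1$.
\end{proof}

\begin{remark}
The assumption $n=2$ entered only through Lemma \ref{planar}. Thus Theorems
\ref{unique} and \ref{logBM} hold for $0<q<n$ in every dimension in which the
inequality \eqref{LBM} holds, whatever its equality cases may be. Granting
\cite{OpenAI}, they hold for all $n\ge2$. The corresponding reduction in
\cite[Lemma 3.3]{XY} assumes the equality cases as well.
\end{remark}

\vskip 20pt
\section{\bf The non-uniqueness}
\vskip 5pt

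In this section $q>n\ge2$. As in \cite{XY}, Theorem \ref{failure} is proved
with boxes. Taking them long, rather than close to a square in two
coordinates, removes the need for a second variation.

\begin{proof}[Proof of Theorem \ref{failure}]
For $r>0$, let $R_r=[-r,r]\times[-1/r,1/r]\times[-1,1]^{n-2}$, so that $R_1$
is the cube $[-1,1]^n$. The boxes $K=R_r$ and $L=R_{1/r}$ are mirror images,
and \eqref{polar} gives
\begin{equation}\label{growth}
\Vq(K)=\Vq(L)\ge\frac qn\int_{R_r}|x_1|^{q-n}\,dx
=\frac qn\,r^{q-n}\int_{R_1}|x_1|^{q-n}\,dx\longrightarrow\infty
\quad\text{as }r\to\infty .
\end{equation}
On the other hand, $h_Kh_L=1$ at $\pm e_1,\dots,\pm e_n$, so
$[h_K^{1/2}h_L^{1/2}]\subset R_1$ for every $r$. It remains to take $r$ large.
\end{proof}

The next proof does not use Theorem \ref{failure}.

\begin{proof}[Proof of Theorem \ref{nonunique}]
For $\varepsilon\ge0$ and $t>0$ with $\varepsilon t<1$, let
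\[
P_{\varepsilon,t}=\big\{x\in\R^n:\ |x_n|\le t,\ \
|x_i|+\varepsilon|x_n|\le1\ \text{ for }i=1,\dots,n-1\big\}.
\]
Then $P_{0,1}$ is the cube. For $\varepsilon>0$, the body $P_{\varepsilon,t}$
is a bipyramid over $[-1,1]^{n-1}$ with both tips cut off at height $t$. Let
\[
\theta(\varepsilon,t)
=\frac{\Cq(P_{\varepsilon,t},\{e_n,-e_n\})}{\Vq(P_{\varepsilon,t})}
\]
be the share of the total mass carried by the top and bottom facets.

\textbf{Step 1.} For fixed $\varepsilon>0$, the number $\theta(\varepsilon,t)$
determines the normalized measure.

The remaining facets have the $4(n-1)$ normals
$(\pm e_i\pm\varepsilon e_n)/\sqrt{1+\varepsilon^2}$, $i<n$, which do not
depend on $t$. The sign changes of the coordinates and the permutations of
$x_1,\dots,x_{n-1}$ preserve $P_{\varepsilon,t}$, and together they act
transitively on these normals. So the probability measure
$\Cq(P_{\varepsilon,t},\cdot)/\Vq(P_{\varepsilon,t})$ gives mass
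$(1-\theta)/(4n-4)$ to each of them, and mass $\theta/2$ to each of $\pm e_n$.

\textbf{Step 2.} For small $\varepsilon>0$, the function
$\theta(\varepsilon,\cdot)$ takes some value twice.

For $\varepsilon,s\ge0$ with $\varepsilon s\le1$, put
\[
g_\varepsilon(s)=\int_{(1-\varepsilon s)[-1,1]^{n-1}}
(|y|^2+s^2)^{\frac{q-n}2}\,dy .
\]
This is continuous in $(\varepsilon,s)$, positive if $\varepsilon s<1$, and
zero if $\varepsilon s=1$. By \eqref{facet} and \eqref{polar},
\[
\theta(\varepsilon,t)
=\frac{t\,g_\varepsilon(t)}{q\int_0^tg_\varepsilon(s)\,ds}.
\]
Hence $\theta$ is continuous, and for $\varepsilon>0$,
\[
\lim_{t\to0^+}\theta(\varepsilon,t)=\frac1q,\qquad
\lim_{t\to(1/\varepsilon)^-}\theta(\varepsilon,t)=0 .
\]
By the symmetry of the cube, $\theta(0,1)=\frac1n>\frac1q$. We may therefore
fix $\varepsilon\in(0,1)$ and a number $c$ with
$\frac1q<c<\theta(\varepsilon,1)$. The intermediate value theorem gives
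$t_1\in(0,1)$ and $t_2\in(1,1/\varepsilon)$ with
$\theta(\varepsilon,t_1)=\theta(\varepsilon,t_2)=c$.

Let $K$ and $L$ be the dilates of $P_{\varepsilon,t_1}$ and
$P_{\varepsilon,t_2}$ with $\Vq(K)=\Vq(L)=1$. By Step 1,
$\Cq(K,\cdot)=\Cq(L,\cdot)$. The ratio $h(e_n)/h(e_1)$ equals $t_1$ for $K$
and $t_2$ for $L$, so $K\ne L$.
\end{proof}

\begin{remark}\label{smooth}
It is noted in \cite[Remark 4.2]{XY} that $K$ and $L$ may be taken of class
$C^\infty_+$. For this supplement we follow the variational route of
\cite{XY}, but start it directly at the cube. We use three published facts.
\begin{enumerate}
\item[(i)] On $\Ke$, the measure $\Cq(K,\cdot)$ is weakly continuous in $K$
with respect to the Hausdorff metric \cite[Lemma 3.6]{HLYZ}.
\item[(ii)] Let $\mu$ be a non-zero finite even measure on $\Sn$. If $L$
minimizes $\frac q{|\mu|}\int\log h_Q\,d\mu-\log\Vq(Q)$ over $Q\in\Ke$ and
$\Vq(L)=|\mu|$, then $\Cq(L,\cdot)=\mu$ \cite[Lemma 5.1]{HLYZ}.
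\item[(iii)] If $L\in\Ke$ and $\Cq(L,\cdot)$ has a positive $C^\infty$
density, then $L$ is of class $C^\infty_+$. Indeed, $L\in C^2_+$ and
$h_L\in C^{2,\alpha}$ by \cite[Theorem 1.5]{BF}, and the higher derivatives
come from \cite[Lemma 17.16]{GT}.
\end{enumerate}

The measure $\Cq(R_1,\cdot)$ is uniform on $\{\pm e_1,\dots,\pm e_n\}$. So
$D_q(R_1,R_r)=\log(\Vq(R_1)/\Vq(R_r))$, and by \eqref{growth} we can fix $r$
for which this is negative. By (i), $D_q(K,R_r)<0$ for some $K\in\Ke$ of class
$C^\infty_+$ close to $R_1$. The measure $\mu=\Cq(K,\cdot)$ has a positive
$C^\infty$ density.

Let $(Q_j)$ be a minimizing sequence for $D_q(K,\cdot)$ in $\Ke$, dilated so
that $\max_{x\in Q_j}|x|=1$. Then $h_{Q_j}(v)\ge|v\cdot w_j|$ for some
$w_j\in\Sn$. As $\mu$ has bounded density, the integrals
$\int\log h_{Q_j}\,d\mu$ are bounded below. Also $\Vq(Q_j)\le\frac qnV_n(Q_j)$
by \eqref{polar}. Hence $D_q(K,Q_j)\ge-c-\log V_n(Q_j)$ with $c$ independent
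of $j$, and the volumes $V_n(Q_j)$ stay away from zero. By the Blaschke
selection theorem, a subsequence converges to some $L\in\Ke$, which is a
minimizer by continuity. Dilate $L$ so that $\Vq(L)=|\mu|$. By (ii) and (iii),
$\Cq(L,\cdot)=\Cq(K,\cdot)$ and $L$ is of class $C^\infty_+$. Since
$D_q(K,L)\le D_q(K,R_r)<0=D_q(K,K)$, we have $L\ne K$.
\end{remark}

\end{document}
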